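\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, theorem, latexsym}
\numberwithin{equation}{section}

\theoremstyle{plain}
\theorembodyfont{\itshape}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}{{\noindent \textbf{Proof}\,\,}}{\hspace*{\fill}$\Box$\medskip}

\def\la{\lambda}
\def\cc{\mathbb C}
\def\rr{\mathbb R}
\def\zz{\mathbb Z}
\def\nn{\mathbb N}
\def\mcl{\mathcal L}
\def\hmcl{\widehat{\mcl}}
\def\Id{\operatorname{Id}}
\def\ab{{\alpha\beta}}

\title{On irreducibility of spectral curves and of complexified phase-lock boundaries in a model of Josephson junction: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A.\,A.\,Glutsyuk and I.\,V.\,Netay proved that the spectral curves of special double confluent Heun equations are irreducible. From this they deduced that the countably many boundary surfaces of the phase-lock areas in a model of Josephson junction complexify to just four irreducible surfaces. We give short, mutually independent proofs of both results. The first is one application of Eisenstein's criterion. For the second we send the amplitude of the forcing to infinity along the imaginary axis. After rescaling, the boundary equations become $t=\pm2\sin\frac{\pi l}2$ and $t=\pm2i\cos\frac{\pi l}2$. Each of these graphs is connected, which gives irreducibility, and they are different, which gives distinctness. As a complement we show that the four surfaces exhaust the locus where the monodromy fixes $i$ or $-i$. This answers a question of Glutsyuk and Netay.
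\end{abstract}

\tableofcontents

\section{Introduction and main results}

We consider the special double confluent Heun equations
\begin{equation}
z^2E''+((1-l)z+\mu(1-z^2))E'+(\la+\mu(l-1)z)E=0,
\label{heun}
\end{equation}
and the model of overdamped Josephson junction, which V.\,M.\,Buchstaber and S.\,I.\,Tertychnyi related to them \cite{bt}. The paper \cite{gn} by A.\,A.\,Glutsyuk and I.\,V.\,Netay contains two main irreducibility results: one on the spectral curves of (\ref{heun}), the other on the complexified boundaries of the phase-lock areas. Our purpose is to prove both, at full strength, in a simpler way.

The results are stated in Subsections 1.1 and 1.2. In Subsection 1.3 we compare our arguments with earlier work. Section 2 contains the proofs. Section 3, on which these proofs do not depend, answers \cite[subsection 5.1, Question 4]{gn}.

\subsection{Irreducibility of the spectral curves}

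For $l\in\nn$ let $H_l$ be the three-diagonal $l\times l$-matrix with entries
$$H_{l;jj}=-(j-1)(l-j+1),\qquad H_{l;j,j+1}=\mu j,\qquad H_{l;j,j-1}=\mu(l-j+1).$$
Conjugation by $\operatorname{diag}(1,-1,1,\dots)$ changes the sign of $\mu$, so one can write
$$\det(H_l+\la\Id)=P_l(\la,\mu^2)$$
with a polynomial $P_l$. The {\it spectral curve} is $\Gamma_l=\{P_l(\la,\mu^2)=0\}\subset\cc^2_{(\la,\mu)}$. Its points with $\mu\neq0$ are the parameters for which (\ref{heun}) has a polynomial solution \cite[section 3]{bt}; we will not use this fact.

\begin{theorem} \label{irr} {\rm\cite[theorems 1.2, 1.3]{gn}}
For every $l\in\nn$ the polynomials $P_l(x,y)\in\cc[x,y]$ and $P_l(\la,\mu^2)\in\cc[\la,\mu]$ are irreducible. In particular, the curve $\Gamma_l$ is irreducible.
\end{theorem}

\subsection{Phase-lock areas and their complexified boundaries}

The overdamped Josephson junction is modeled by the equation
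$$\frac{d\varphi}{dt}=-\sin\varphi+B+A\cos\omega t,\qquad \omega>0,\quad B,A\in\rr.$$
In the time $\tau=\omega t$ it reads
\begin{equation}
\dot\varphi=l+2\mu\cos\tau-2r\sin\varphi,
\label{jos}
\end{equation}
where
\begin{equation}
r=\frac1{2\omega},\qquad (l,\mu,r)=T(B,A,r):=(2Br,\,Ar,\,r).
\label{deft}
\end{equation}
The {\it rotation number} is $\rho=\lim_{\tau\to+\infty}\varphi(\tau)/\tau$. For fixed $\omega$, a level set $L_s(\omega)=\{\rho=s\}\subset\rr^2_{(B,A)}$ with non-empty interior is called a {\it phase-lock area}. Let $\varphi_\pm$ be the solution of (\ref{jos}) with $\varphi_\pm(0)=\pm\frac\pi2$. The objects of the next theorem are defined through the following known description, which is the only result on the model that we use without proof.

\medskip
\noindent{\bf Description of the boundaries} (\cite{bkt}, \cite[section 1]{kr}). {\it The phase-lock areas are the sets $L_s(\omega)$ with $s\in\zz$. One has $\partial L_s(\omega)=\partial L_{s,+}(\omega)\cup\partial L_{s,-}(\omega)$, where
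\begin{equation}
\partial L_{s,\pm}(\omega)=\{(B,A) \ | \ \varphi_\pm(2\pi)=\varphi_\pm(0)+2\pi s\}.
\label{bound}
\end{equation}}

Set
$$\mcl_{s,\pm}=\bigcup_{\omega>0}\Bigl(\partial L_{s,\pm}(\omega)\times\Bigl\{\frac1{2\omega}\Bigr\}\Bigr)\subset\rr^3_{(B,A,r)}.$$
Let $\hmcl_\pm^{even}$ (respectively, $\hmcl_\pm^{odd}$) be the smallest complex analytic subset of $\cc^3_{(B,A,r)}$ that contains $\mcl_{s,\pm}$ for all even (respectively, odd) $s$.

\begin{theorem} \label{four} {\rm\cite[subsection 1.6]{gn}}
The four sets $\hmcl_\pm^{even}$, $\hmcl_\pm^{odd}$ are irreducible, two-dimensional and pairwise distinct. Their union is the smallest complex analytic subset of $\cc^3_{(B,A,r)}$ that contains $\partial L_s(\omega)\times\{\frac1{2\omega}\}$ for all $s\in\zz$ and $\omega>0$.
\end{theorem}

\subsection{Historical remarks and comparison of the proofs}

In \cite{gn} the polynomial $P_l(x,y)$ is treated by means of a Newton diagram, and $\Gamma_l$ by a further argument with a double covering. We keep from that proof the coordinate $R=\la+\mu^2$ and the idea of looking at $R=0$. We obtain the necessary coefficients from a matrix factorization equivalent to \cite[formula (30)]{bt}. Eisenstein's criterion, applied in the variable $\mu$, then gives both statements at once. Thus our proof of Theorem \ref{irr} is a shortening of the original one.

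Our proof of Theorem \ref{four} takes a different route. The main task is to join boundary surfaces with different rotation numbers through the complex domain. In \cite{gn} they are joined along the spectral curves. This requires Theorem \ref{irr}, the correspondence between polynomial solutions and generalized simple intersections \cite{bt, bg}, and an existence theorem for these intersections, based on \cite{g19}. Separate arguments are needed there for $l=1,2$, for negative rotation numbers, and for distinguishing the two parities. We replace all these steps by one limit, Lemma \ref{limit}, and Rouch\'e's Theorem. We know of no other earlier proof. The later paper \cite{g24}, which finds the genus of $\Gamma_l$, takes irreducibility from \cite{gn}.

The preparations in Subsection 2.2 rest on known ideas: linearization of (\ref{jos}) \cite{foote, bkt, irf}, its time-reversal symmetry \cite{kr}, and the resulting half-period condition \cite{krs}. The use of smooth points of an ambient hypersurface to identify irreducible components is as in \cite[subsection 2.3]{gn}. For large {\it real} $\mu$ the boundaries have Bessel asymptotics \cite{kr}; Lemma \ref{limit} may be seen as a more elementary counterpart for imaginary $\mu$. Results similar to Theorem \ref{four} are known for the eigenvalues of the Mathieu equation \cite{msw} and of the quartic oscillator \cite{eg}. Degeneration of a parameter has been used to study spectral loci, e.g., in \cite{eg2}.

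\section{Spectral curves and boundaries. Proofs of Theorems \ref{irr} and \ref{four}}

\subsection{Eisenstein's criterion. Proof of Theorem \ref{irr}}

Let $U$, $V$ be the nilpotent $l\times l$-matrices whose only non-zero entries are $U_{j,j+1}=j$ and $V_{j,j-1}=l-j+1$. The product $VU$ is diagonal with entries $k(l-k)$, $k=0,\dots,l-1$, and $H_l=\mu(U+V)-VU$. Hence in the coordinates $(\mu,R)$, $R=\la+\mu^2$, the polynomial $P_l(\la,\mu^2)$ becomes
$$D(\mu,R)=\det\bigl(R\Id-(\mu\Id-V)(\mu\Id-U)\bigr).$$
It has degree $2l$ in $\mu$, with leading coefficient $(-1)^l$, and
$$D(\mu,0)=(-1)^l\mu^{2l},\qquad D(0,R)=R\prod_{k=1}^{l-1}(R-k(l-k)).$$
So the prime $R\in\cc[R]$ divides all the non-leading coefficients, and $R^2$ does not divide the free term. By Eisenstein's criterion $D$ is irreducible. Hence so is $P_l(\la,\mu^2)$, the coordinate change being a polynomial automorphism. A non-trivial factorization of $P_l(x,y)$ would give one of $P_l(\la,\mu^2)$. Theorem \ref{irr} is proved.

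\subsection{Boundaries as zeros of four entire functions}

From now on $l$ need not be an integer. We consider (\ref{jos}) for all real $(l,\mu,r)$, including $r\leqslant0$, and set
$$S_{s,\pm}=\{(l,\mu,r)\in\rr^3 \ | \ \varphi_\pm(\pi)=\varphi_\pm(0)+\pi s\},\qquad s\in\zz.$$

\begin{proposition} \label{graph}
One has $T(\mcl_{s,\pm})=S_{s,\pm}\cap\{r>0\}$ and $\partial_l\varphi_\pm(\pi)>0$. The set $S_{s,\pm}$ is the graph of a continuous function $l=l(\mu,r)$ on $\rr^2$, and it contains $(s,0,0)$.
\end{proposition}

\begin{proof}
Write $\varphi=\varphi_\pm$. By uniqueness of solutions, $\varphi(-\tau)=\pm\pi-\varphi(\tau)$, and so $\varphi(\pi)-\varphi(-\pi)=2(\varphi(\pi)-\varphi(0))$. The solutions $\varphi(\tau+2\pi)$ and $\varphi(\tau)+2\pi s$ agree at $\tau=0$ if and only if they agree at $\tau=-\pi$. With (\ref{bound}) this gives the first equality.

The derivative $\xi=\partial_l\varphi$ satisfies $\dot\xi=1-2r\xi\cos\varphi$, $\xi(0)=0$, whence $\xi(\pi)>0$. Integrating (\ref{jos}) gives $|\varphi(\pi)-\varphi(0)-\pi l|\leqslant2\pi|r|$. Thus $l\mapsto\varphi(\pi)$ is a diffeomorphism of $\rr$ for every $(\mu,r)$, and $(s,0,0)\in S_{s,\pm}$. The Implicit Function Theorem finishes the proof.
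\end{proof}

For $(l,\mu,r)\in\cc^3$ and $\alpha,\beta\in\{i,-i\}$ put $\psi(\tau)=l\tau+2\mu\sin\tau$, solve the linear problem
\begin{equation}
\dot u=re^{i\psi}v,\qquad \dot v=re^{-i\psi}u,\qquad u(0)=1,\quad v(0)=\alpha,
\label{lin}
\end{equation}
and set
$$F_\ab(l,\mu,r)=e^{i\pi l}v(\pi)-\beta u(\pi),\qquad X_\ab=\{F_\ab=0,\ dF_\ab\neq0\}\subset\cc^3.$$
The four functions $F_\ab$ are entire, and each $X_\ab$ is a two-dimensional complex manifold. By the {\it type} of a pair $(s,\pm)$ we mean
$$(\alpha,\beta)=(\pm i,\ \pm(-1)^si).$$
It records the sign and the parity of $s$.

\begin{proposition} \label{reg}
Let $(s,\pm)$ have type $(\alpha,\beta)$. On the surface $S_{s,\pm}$ and on the complex line $\Lambda_s=\{l=s,\ r=0\}$ one has $F_\ab=0$ and $\partial_lF_\ab\neq0$. The union $S_{s,\pm}\cup\Lambda_s$ is a connected subset of $X_\ab$.
\end{proposition}

\begin{proof}
For $r=0$ one has $F_\ab=\alpha e^{i\pi l}-\beta$, which settles the case of $\Lambda_s$. For real parameters and $\varphi=\varphi_\pm$ the solution of (\ref{lin}) is
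$$u=\exp\Bigl(r\int_0^\tau e^{i\varphi(x)}dx\Bigr),\qquad v=e^{i(\varphi-\psi)}u.$$
Indeed, $\dot u=re^{i\varphi}u=re^{i\psi}v$, and $\dot v=r(e^{i\varphi}-2i\sin\varphi)v=re^{-i\varphi}v=re^{-i\psi}u$. Therefore $F_\ab=u(\pi)(e^{i\varphi(\pi)}-\beta)$ with $u(\pi)\neq0$. On $S_{s,\pm}$ this vanishes, and $\partial_lF_\ab=i\beta u(\pi)\,\partial_l\varphi(\pi)\neq0$. Finally, $S_{s,\pm}$ and $\Lambda_s$ are connected and meet at $(s,0,0)$, by Proposition \ref{graph}.
\end{proof}

\subsection{The limit of large imaginary amplitude}

For $M>0$ and $l\in\rr$ set
$$c_M=\int_0^\pi e^{2M\sin\tau}d\tau,\qquad h_\ab(l)=\beta e^{-i\pi l/2}-\alpha e^{i\pi l/2}.$$
The four functions $h_\ab$ are $\pm2\sin\frac{\pi l}2$ and $\pm2i\cos\frac{\pi l}2$. Below $t$ denotes a complex parameter, the rescaled $r$.

\begin{lemma} \label{limit}
For every $N>0$, uniformly in $l\in[-N,N]$ and $|t|\leqslant3$,
\begin{equation}
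e^{-i\pi l/2}F_\ab\Bigl(l,\ iM,\ \frac t{c_M}\Bigr)\longrightarrow t-h_\ab(l),\qquad\text{as } M\to+\infty.
\label{lim}
\end{equation}
\end{lemma}

\begin{proof}
One has $c_M\geqslant\pi$ and $c_M\to\infty$. The probability densities $k_M(\tau)=e^{2M\sin\tau}/c_M$ on $[0,\pi]$ concentrate at $\frac\pi2$, the only maximum point of the sine. For $\mu=iM$, $r=t/c_M$ system (\ref{lin}) is
$$\dot u=\frac t{c_M}\,e^{il\tau-2M\sin\tau}\,v,\qquad \dot v=t\,k_M(\tau)\,e^{-il\tau}\,u.$$
The modulus of each coefficient has integral at most $3$ over $[0,\pi]$, so $|u|+|v|\leqslant2e^6$ there, by Gronwall's inequality. The first equation now gives $u=1+O(c_M^{-1})$ on $[0,\pi]$, and then the second one gives
$$v(\pi)=\alpha+t\int_0^\pi k_M(\tau)e^{-il\tau}d\tau+O(c_M^{-1})\longrightarrow\alpha+te^{-i\pi l/2}.$$
The convergence is uniform, since $|e^{-il\tau}-e^{-i\pi l/2}|\leqslant N|\tau-\frac\pi2|$. Substituting these limits into $F_\ab$ yields (\ref{lim}).
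\end{proof}

\begin{proposition} \label{conn}
All the surfaces $S_{s,\pm}$ of a given type $(\alpha,\beta)$ lie in one connected component $W_\ab$ of $X_\ab$. This component contains a point $p_\ab$ at which $r\neq0$ and none of the three other functions $F_{\alpha'\beta'}$ vanishes.
\end{proposition}

\begin{proof}
Fix $N\geqslant1$. Choose $M$ so that for all four types the two sides of (\ref{lim}) differ by less than $1$ in modulus, whenever $l\in[-N,N]$, $|t|\leqslant3$. On the circle $|t|=3$ one has $|t-h_\ab(l)|\geqslant1$. By Rouch\'e's Theorem, for each $l\in[-N,N]$ the function $t\mapsto F_\ab(l,iM,t/c_M)$ has exactly one zero $g_\ab(l)$ in the disk $|t|<3$, and this zero is simple. Hence $g_\ab$ is continuous, and
$$\gamma(l)=\bigl(l,\ iM,\ g_\ab(l)/c_M\bigr),\qquad l\in[-N,N],$$
is a path in $X_\ab$. Let $(s,\pm)$ have type $(\alpha,\beta)$, with $|s|\leqslant N$. Since $F_\ab$ vanishes on $\Lambda_s$, uniqueness of the zero gives $g_\ab(s)=0$, that is, $\gamma(s)\in\Lambda_s$. Thus the path $\gamma$ joins all the connected sets $S_{s,\pm}\cup\Lambda_s$ of this type with $|s|\leqslant N$. As $N$ is arbitrary, the first statement follows.

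By the choice of $M$ one has $|g_\ab-h_\ab|<1$. The four numbers $h_\ab(\frac12)$ are $\pm\sqrt2$, $\pm i\sqrt2$. The open unit disks centered at them are pairwise disjoint and miss the origin. So the four numbers $g_\ab(\frac12)$ are distinct and non-zero, and we can take $p_\ab=\gamma(\frac12)$.
\end{proof}

\subsection{The four components. Proof of Theorem \ref{four}}

We use three basic facts on complex analytic sets \cite[chapter 1]{chirka}. A connected complex manifold remains connected after removing a proper analytic subset. The irreducible components of an analytic set are the closures of the connected components of its regular part. An analytic set that contains a non-empty open part of an irreducible analytic set contains all of it.

Fix a type $(\alpha,\beta)$. The set $W_\ab\setminus\{r=0\}$ is connected, since $r(p_\ab)\neq0$. The map $T$ from (\ref{deft}) is a biholomorphism of $\{r\neq0\}$ onto itself. Hence $T^{-1}(W_\ab\setminus\{r=0\})$ is a connected set of regular points of the hypersurface $\{F_\ab\circ T=0\}\subset\cc^3_{(B,A,r)}$. It therefore lies in a single irreducible component $Z_\ab$ of this hypersurface, and $\dim Z_\ab=2$. By Propositions \ref{graph} and \ref{conn}, $Z_\ab$ contains every $\mcl_{s,\pm}$ of type $(\alpha,\beta)$.

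Conversely, let an analytic set $Y\subset\cc^3$ contain one such $\mcl_{s,\pm}$. At a point of $\mcl_{s,\pm}$ one has $\partial_B(F_\ab\circ T)\neq0$, by Proposition \ref{reg}. So near this point $Z_\ab$ is the graph of a holomorphic function $B=b(A,r)$. The part of this graph over real $(A,r)$ lies in $\mcl_{s,\pm}$, by Proposition \ref{graph}. The local equations of $Y$, restricted to the graph, thus vanish for real $(A,r)$, and hence identically. Therefore $Y\supset Z_\ab$.

We have shown that the four sets $\hmcl_\pm^{even}$, $\hmcl_\pm^{odd}$ are the irreducible surfaces $Z_\ab$. They are pairwise distinct, because $T^{-1}(p_\ab)$ lies in $Z_\ab$ and in none of the three other hypersurfaces $\{F_{\alpha'\beta'}\circ T=0\}$. Their union is analytic, contains all the boundaries, and lies in every analytic set that contains all the boundaries. Theorem \ref{four} is proved.

\section{A complement: there are no other components}

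For complex parameters, the substitution $\Phi=e^{i\varphi}$ turns (\ref{jos}) into the Riccati equation
\begin{equation}
\dot\Phi=i(l+2\mu\cos\tau)\Phi-r(\Phi^2-1).
\label{ric}
\end{equation}
Its {\it monodromy} is the map $\Phi(0)\mapsto\Phi(2\pi)$ of the Riemann sphere. Let $\Sigma_\pm$ be the set of those $(B,A,r)\in\cc^3$, $r=\frac1{2\omega}\neq0$, for which the monodromy fixes $\pm i$. Question 4 of \cite{gn} asks whether $\Sigma_\pm$ has components other than those of Theorem \ref{four}.

\begin{theorem} \label{all}
The hypersurfaces $\{F_\ab=0\}\subset\cc^3_{(l,\mu,r)}$ are irreducible, and
$$\Sigma_\pm=\bigl(\hmcl_\pm^{even}\cup\hmcl_\pm^{odd}\bigr)\setminus\{r=0\}.$$
\end{theorem}

\begin{proof}
Let $(\mu,r)$ range over a ball $K\subset\cc^2$ centered at the origin. We first show that $F_\ab$ has no zeros on $\{|l|=n+\frac12\}\times K$ for large $n\in\nn$. Let $\operatorname{Im}l\geqslant0$, and put $w=e^{il\tau}v$, $a_\pm=re^{\pm2i\mu\sin\tau}$. Then
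$$u(\tau)=1+\int_0^\tau a_+w\,dx,\qquad w(\tau)=\alpha e^{il\tau}+\int_0^\tau e^{il(\tau-x)}a_-u\,dx.$$
Gronwall's inequality bounds $u$, $w$, and hence $\dot u$, on $[0,\pi]$, uniformly in $l$ and in $(\mu,r)\in K$. Integration by parts gives first $w=\alpha e^{il\tau}+O(|l|^{-1})$ and then $u=1+O(|l|^{-1})$. Thus $F_\ab=\alpha e^{i\pi l}-\beta+O(|l|^{-1})$, and the main term is bounded away from zero on the upper halves of the circles $|l|=n+\frac12$. The lower halves are covered by the identity
$$F_{-\alpha,-\beta}(-l,-\mu,r)=\beta\alpha^{-1}e^{-i\pi l}F_\ab(l,\mu,r),$$
which is obtained by interchanging $u$ and $v$ in (\ref{lin}).

Let $Z$ be an irreducible component of $\{F_\ab=0\}$. Like every hypersurface in $\cc^3$, it is the zero set of an entire function $G$. Take $K$, and then $n$ as above, so large that $Z$ meets $\{|l|<n+\frac12\}\times K$. By the argument principle, the number of zeros of $G(\cdot,\mu,r)$ in the disk $|l|<n+\frac12$ is the same for all $(\mu,r)\in K$. So $Z$ contains a point $(l,0,0)$. There $\alpha e^{i\pi l}=\beta$, hence this point lies on a surface $S_{s,\pm}$ of type $(\alpha,\beta)$. It is thus a regular point belonging to $W_\ab$, and $Z$ is the unique component containing $W_\ab$. This proves irreducibility. It persists after removing $\{r=0\}$, and so $\{F_\ab\circ T=0\}$ and $Z_\ab$ coincide outside $\{r=0\}$.

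The solution of (\ref{ric}) with $\Phi(0)=\alpha$ is $\Phi=e^{i\psi}v/u$. By uniqueness it satisfies $\Phi(-\tau)=-1/\Phi(\tau)$. The monodromy fixes $\alpha$ if and only if $\Phi(\pi)=\Phi(-\pi)$, that is, $\Phi(\pi)\in\{i,-i\}$. This means exactly that $F_{\alpha,i}F_{\alpha,-i}=0$, which gives the formula for $\Sigma_\pm$.
\end{proof}

\end{document}
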